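\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=430pt,heightrounded]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\volm}{\operatorname{Vol}_M}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title[Large data limit of the MBO scheme: a short proof]{Large data limit of the MBO scheme for data clustering: a short proof by a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
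We give a short, self-contained proof of the theorem of Laux and Lelmi that the graph MBO scheme, with or without spectral truncation, converges to level set mean curvature flow in the large data limit. The proof rests on (i) a two-point maximum principle comparing the heat equation directly with the level set equation and (ii) Duhamel's formula on the graph. It uses neither heat kernel asymptotics nor convergence of eigenvectors, and it removes the spectral gap hypothesis.

We also show that one error term in the abstract convergence theorem of Laux and Lelmi must be $o(h^{3/2})$ rather than $O(h^{3/2})$. Random geometric graphs meet this requirement.

\medskip
\noindent\textbf{Keywords:} Graph MBO, continuum limits, viscosity solutions, maximum principle.

\medskip
\noindent\textbf{MSC2020:} 35D40 (primary), 53E10, 35R01, 35R02.
\end{abstract}

\maketitle

\section{Introduction}

The scheme of Merriman, Bence and Osher \cite{MBO} moves a set by diffusing its indicator function for a short time $h$ and keeping the points where the result is at least $1/2$. Evans \cite{Evans} and Barles and Georgelin \cite{BG} proved that it converges to mean curvature flow as $h\to0$. With a graph Laplacian in the diffusion step it becomes a clustering algorithm \cite{MKB,vG}. Misiats and Yip \cite{MY} proved convergence on the planar grid, and Laux and Lelmi \cite{LL} treated data sampled from a manifold.

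The result of \cite{LL} has two parts.\footnote{All statement numbers, and all our comments on \cite{LL}, refer to its arXiv version.} An abstract theorem gives convergence whenever the diffusion step is almost monotone and close to the heat semigroup of the manifold. A second theorem verifies these hypotheses on random geometric graphs, both for the graph heat operator and for its truncation to low frequencies. Almost sure convergence of the two algorithms follows.

We reprove both parts. The statements on random geometric graphs \cite[Theorem 2, Corollary 1]{LL} are obtained in full and under weaker assumptions, in Theorem~\ref{thm:graphs} and Corollary~\ref{cor:as}. The abstract statement \cite[Theorem 1]{LL} needs a correction. It allows an error $\Lip(f)\,O(h^{3/2})$ in the diffusion step, and as written it is false: Proposition~\ref{prop:example} is a counterexample. Under its hypotheses, Theorem~\ref{thm:abstract} gives its conclusion up to an explicit defect, which vanishes as soon as $O(h^{3/2})$ is replaced by $o(h^{3/2})$. This stronger bound holds on random geometric graphs.

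We now describe the two arguments and their sources. For the abstract theorem, \cite{LL} follows \cite{BG}. One shows, by expanding the heat kernel, that the relaxed limits of the scheme are viscosity sub- and supersolutions. One then checks their initial values by a separate argument and applies a comparison principle for discontinuous solutions. We need none of these steps. We show by induction that each discrete phase keeps its distance from the opposite phase of the limit flow. The inductive step comes from Lemma~\ref{lem:twopoint}, which bounds the heat flow on the manifold by a one-dimensional heat flow evaluated at the distance to the moving set. Since one of the two functions being compared is smooth, the definition of a viscosity solution is all that is required.

The principle behind this is that the distance to a mean curvature flow is a supersolution of the heat equation. It is due to Evans, Soner and Souganidis \cite{ESS} and Soner \cite{Soner}. Goto, Ishii and Ogawa \cite{GIO} and Chambolle and Novaga \cite{CN} used distance functions to prove convergence of the MBO scheme in Euclidean space, and these are the closest precedents for our argument. See also \cite{CDM} for redistancing schemes on grids. The two-point formulation with a one-dimensional profile is modelled on Andrews and Clutterbuck \cite{AC}, and doubling variables for the level set flow on a manifold goes back to Ilmanen \cite{Ilmanen}. By taking the profile even, we treat zero distance and vanishing gradient in the same computation as the regular case.

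For random geometric graphs, \cite{LL} compares the two heat kernels eigenfunction by eigenfunction and then uses optimal transport. We integrate the pointwise consistency error of the graph Laplacian in time. Pointwise consistency is well known \cite{HAL}, and its combination with the maximum principle appears in \cite{Calder,GTM}. Cheng and Wu \cite{CW} also approximate the heat semigroup without spectral convergence, by powers of a graph transition matrix. The truncation requires only a lower bound for one eigenvalue, up to a constant. We obtain it from a crude form of the interpolation argument of \cite{BIK,GGHS}.

\medskip

Section~\ref{sec:scheme} defines the schemes and Section~\ref{sec:main} states the results. Section~\ref{sec:levelset} recalls the level set equation. Section~\ref{sec:step} states the two-point maximum principle and its consequence for one diffusion step. Section~\ref{sec:proofs} contains the proofs. The Appendix proves four auxiliary estimates of a standard kind. Beyond textbook calculus on manifolds, the only outside results we use are Weyl's law and Bernstein's inequality.

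\medskip

\textbf{Notation.} Throughout, $M\subset\R^d$ is a closed connected smooth submanifold of dimension $k$, with geodesic distance $d_M$. Distances to the empty set are $+\infty$. For a smooth weight $\xi>0$ we set
\[
\Delta_\xi f:=-\xi^{-1}\operatorname{div}(\xi\nabla f)=-\tr\nabla^2f-\nabla\log\xi\cdot\nabla f .
\]
The letter $C$ denotes constants that depend only on $M$ and on the fixed data $\xi,\kappa,\rho,\eta$. We write $a\ll b$ for $a=o(b)$, and $\Phi$ for the standard normal distribution function.

\section{The MBO scheme on graphs}\label{sec:scheme}

Let $x_1,x_2,\ldots\in M$, let $V_n=\{x_1,\dots,x_n\}$, and let $\mathcal V_n$ be the space of real functions on $V_n$. Fix step sizes $h_n\to0$ and an open set $\Omega$ with $\emptyset\ne\Omega\ne M$.

\begin{algorithm}[Abstract MBO scheme]\label{algo}
Given a linear map $S_n:\mathcal V_n\to\mathcal V_n$, start from $\chi_n^0=\one_{\Omega\cap V_n}$ and repeat for $l=0,1,\dots$:
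\begin{enumerate}
\item \textbf{Diffusion.} Compute $S_n\chi_n^l$.
\item \textbf{Thresholding.} Let $\chi_n^{l+1}$ be the indicator function of $\{S_n\chi_n^l\ge\frac12\}$.
\end{enumerate}
\end{algorithm}

Two choices of $S_n$ are used in practice. Let $\eta:[0,\infty)\to[0,\infty)$ be non-increasing, positive near $0$ and zero on $(1,\infty)$, and let $\eps_n\to0$ be positive. Set $w_{ii}=0$, $w_{ij}=\eps_n^{-k}\eta(|x_i-x_j|/\eps_n)$ for $i\neq j$, and
\[
d_n(x_i):=\frac1n\sum_jw_{ij},\qquad
\Delta_nv(x_i):=\frac{1}{n\eps_n^2\,d_n(x_i)}\sum_jw_{ij}\big(v(x_i)-v(x_j)\big).
\]
The operator $\Delta_n$ is self-adjoint for $\langle v,w\rangle_n:=\frac1n\sum_id_n(x_i)v(x_i)w(x_i)$. Let $0=\lambda_n^1\le\dots\le\lambda_n^n$ be its eigenvalues and $v_n^1,\dots,v_n^n$ orthonormal eigenvectors. The \emph{MBO scheme} takes $S_n=e^{-h_n\Delta_n}$, which is a stochastic matrix. The \emph{approximate MBO scheme} with cut-off $1\le K_n\le n$ takes $S_n=P_n$, where
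\[
P_nv:=\sum_{l\le K_n}e^{-h_n\lambda_n^l}\langle v,v_n^l\rangle_n\,v_n^l .
\]
Finally, put
\[
C_1:=\int_{\R^k}\eta(|\zeta|)\,d\zeta,\qquad C_2:=\int_{\R^k}\eta(|\zeta|)\zeta_1^2\,d\zeta,\qquad \kappa(\eta):=\frac{C_2}{2C_1}\le\frac12 .
\]

\section{Main results}\label{sec:main}

Let $u_n(t,x):=2\chi_n^{\lfloor t/h_n\rfloor}(x)-1$ and define
\[
u^*(t,x):=\sup\limsup_{n\to\infty}u_n(t_n,y_n),\qquad u_*(t,x):=\inf\liminf_{n\to\infty}u_n(t_n,y_n).
\]
The supremum and infimum are taken in $[-1,1]$, over all sequences $0<t_n\to t$ and $V_n\ni y_n\to x$. Let $u\in C([0,\infty)\times M)$ be a viscosity solution of level set mean curvature flow with density $\xi$ (Definition~\ref{def:visc}) with
\[
u(0,x)=d_M(x,\Omega^c)-d_M(x,\Omega).
\]

\begin{theorem}\label{thm:abstract}
Let $\kappa>0$, $a_n=o(\sqrt{h_n})$ and $b_n=O(h_n^{3/2})$, with $a_n,b_n\geq 0$. Assume that for all large $n$:
\begin{enumerate}[(i)]
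\item if $v\le w$ in $\mathcal V_n$, then $S_nv\le S_nw+a_n(\max|v|+\max|w|)$;
\item for all $f\in C^\infty(M)$,
\[
\max_{V_n}\big|S_nf-e^{-\kappa h_n\Delta_\xi}f\big|\le a_n\sup|f|+b_n\Lip(f);
\]
\item $\max_{V_n}|S_n\one-1|\le a_n$.
\end{enumerate}
Put $B:=\limsup b_n/h_n^{3/2}$. Then
\begin{align*}
u_*(t,x)&=1&&\text{if }\ u(\kappa t,x)>C\sqrt B\,te^{Ct},\\
u^*(t,x)&=-1&&\text{if }\ u(\kappa t,x)<-C\sqrt B\,te^{Ct}.
\end{align*}
In particular, if $b_n=o(h_n^{3/2})$, then
\begin{equation}\label{eq:conv}
u_*(t,\cdot)=1\ \text{ on }\{u(\kappa t,\cdot)>0\},\qquad u^*(t,\cdot)=-1\ \text{ on }\{u(\kappa t,\cdot)<0\}.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem 1]{LL} imply (i)--(iii), and the conclusion asserted there is \eqref{eq:conv}. The condition $h_n\to0$ and the time factor $\kappa$ are left implicit in \cite{LL}. One cannot deduce \eqref{eq:conv} when $B>0$.

\begin{proposition}\label{prop:example}
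On the flat torus, with $\xi=\kappa=1$, there are points $x_i$, steps $h_n\to0$, a smooth set $\Omega$ and operators $S_n$ for which \textup{(i)--(iii)} hold with $a_n=0$ and $b_n=O(h_n^{3/2})$, but \eqref{eq:conv} fails.
\end{proposition}

\begin{remark}
Shifting an interface by $\delta\ll\sqrt h$ changes its diffused indicator function by an amount of order $\delta/\sqrt h$, while curvature contributes at order $\sqrt h$. So only shifts $\delta=o(h)$ are negligible. The consistency statement \cite[Theorem 6]{LL} allows $\delta=o(\sqrt h)$ and is applied with $\delta=h^{2/3}$. This is the step that fails in Proposition~\ref{prop:example}.
\end{remark}

\subsection{Results on random geometric graphs}

In this subsection the points $x_i$ are independent with law $\rho\volm$, where $\rho$ is smooth and positive. We take $\xi=\rho^2$ and $\kappa=\kappa(\eta)$.

\begin{theorem}\label{thm:graphs}
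Assume that
\begin{enumerate}[(a)]
\item $\eps_n|\log\eps_n|\ll h_n^{3/2}$;
\item $h_n\min\{K_n^{2/k},\eps_n^{-2}\}\gg\log n$ \ (needed only for $P_n$).
\end{enumerate}
Then there are deterministic $a_n,b_n=o(h_n^{3/2})$ such that, for large $n$, both $e^{-h_n\Delta_n}$ and $P_n$ satisfy \textup{(i)--(iii)} of Theorem~\ref{thm:abstract} with probability at least
\begin{equation}\label{eq:prob}
1-C\eps_n^{-k-4}\exp(-n\eps_n^{k+4}/C).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:as}
If in addition $\eps_n\gg(\log n/n)^{1/(k+4)}$, then almost surely \eqref{eq:conv} holds for the MBO scheme and for the approximate MBO scheme.
\end{corollary}

\begin{remark}
These two statements contain \cite[Theorem 2, Corollary 1]{LL}.
\begin{enumerate}[(1)]
\item There one assumes $K_n\ge(\log n)^q$, $h_n\gg(\log n)^{-\alpha}$ and $\eps_n\ll(\log n)^{-\beta}$, where $s,q>0$ and
\[
\alpha=\tfrac{2q}k-1-sq>0,\qquad \beta=\tfrac\alpha2+4q+\tfrac{12q}k .
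\]
Since $2q/k>\alpha+1$, we have $\beta>6\alpha+6$, so $\eps_n\ll h_n^6(\log n)^{-6}$. This gives (a) and $h_n\eps_n^{-2}\gg\log n$. Also $h_nK_n^{2/k}\gg(\log n)^{1+sq}$, so (b) holds. As $k+4\le6k$, the bound \eqref{eq:prob} implies the probability bound of \cite{LL}.
\item In \cite{LL} the eigenvalues of $\Delta_{\rho^2}$ are also assumed to satisfy $\inf_i(\lambda_{i+1}-\lambda_i)>0$. By Weyl's law this never holds when $k\ge3$. We do not need it.
\item Here $h_n$ may decay like a power of $n$. We do not reach the regime $\eps_n\ll h_n$ conjectured in \cite{LL}.
\end{enumerate}
\end{remark}

\section{The level set equation on a weighted manifold}\label{sec:levelset}

Level set mean curvature flow with density $\xi$ is the equation
\[
\partial_tu=-\Delta_\xi u-\nabla^2u\Big(\frac{\nabla u}{|\nabla u|},\frac{\nabla u}{|\nabla u|}\Big).
\]
We use the same notion of solution as \cite{LL}.

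\begin{definition}\label{def:visc}
A function $u\in C([0,\infty)\times M)$ is a \emph{subsolution} if the following holds. Whenever $\varphi$ is smooth and $u-\varphi$ has a local maximum at a point with $t>0$, there is a tangent vector $\nu$ such that, at that point,
\begin{equation}\label{eq:visc}
|\nu|\le1,\qquad|\nabla\varphi|\,\nu=\nabla\varphi,\qquad\partial_t\varphi\le-\Delta_\xi\varphi-\nabla^2\varphi(\nu,\nu).
\end{equation}
It is a \emph{viscosity solution} if $u$ and $-u$ are subsolutions.
\end{definition}

For existence and uniqueness see \cite{Ilmanen} and \cite[Section 4]{LL}. Our proofs apply to any solution and do not use that theory.

We need one observation. If $u$ is a subsolution and $\Psi$ is smooth with $\Psi'>0$, then $\Psi\circ u$ is a subsolution. Indeed, if $\varphi$ touches $\Psi\circ u$ from above, then $\Psi^{-1}\circ\varphi$ touches $u$ from above. In \eqref{eq:visc} for this test function, the terms containing $(\Psi^{-1})''$ cancel because $|\nabla\varphi|^2=(\nabla\varphi\cdot\nu)^2$. Dividing by $(\Psi^{-1})'>0$ gives \eqref{eq:visc} for $\varphi$.

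\section{One diffusion step on the manifold}\label{sec:step}

Let $C_M>0$ be the constant of Lemma~\ref{lem:parallel} in the Appendix, and set
\[
\Lambda:=2kC_M+\|\nabla^2\log\xi\|_\infty,\qquad\sigma_s^2:=(e^{2\Lambda s}-1)/\Lambda .
\]
A \emph{profile} is a continuous function $W(s,p)$ on $[0,\infty)\times\R$ that is even in $p$, smooth for $s>0$, and satisfies
\begin{equation}\label{eq:profile}
W_s=W_{pp}+\Lambda pW_p\quad\text{for }s>0,\qquad W_p>0\quad\text{for }s,p>0 .
\end{equation}

\begin{lemma}[Two-point maximum principle]\label{lem:twopoint}
Let $W$ be a profile, let $U$ be a subsolution, and let $v(s,\cdot)=e^{-s\Delta_\xi}f$ with $f\in C(M)$. If
\[
v(s,x)+U(s,y)\le W(s,d_M(x,y))\qquad\text{for all }x,y\in M
\]
holds at $s=0$, then it holds for all $s\ge0$.
\end{lemma}

\begin{proposition}\label{prop:step}
Let $u$ be a subsolution and $A_t:=\{u(t,\cdot)>0\}$. Let $0<\delta<r$, let $E\subset M$ satisfy $d_M(E,A_0)\ge r$, and put $f:=(1-d_M(\cdot,E)/\delta)_+$. If $h>0$, $y\in A_h$ and $e^{\Lambda h}d_M(x,y)\le r-2\delta$, then
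\[
e^{-h\Delta_\xi}f(x)\le\Phi\Big(-\frac\delta{\sigma_h}\Big)+\Phi\Big(-\frac{r-\delta}{\sigma_h}\Big).
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{The abstract scheme: Theorem~\ref{thm:abstract} and Proposition~\ref{prop:example}}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Replacing $h_n$ by $\kappa h_n$, we may assume $\kappa=1$. Write $h=h_n$. By smooth approximation, (ii) holds for Lipschitz $f$ with $2b_n$ in place of $b_n$.

Suppose $u(t_0,x_0)>6\sqrt B\,t_0e^{\Lambda t_0}$. Choose $0<c<u(t_0,x_0)$, $T>t_0$ and $\omega>3\sqrt B$ such that $r_*:=ce^{-\Lambda T}-2\omega T>0$. Set
\[
A_t:=\{u(t,\cdot)>c\},\qquad E_l:=\{x\in V_n:\chi_n^l(x)=0\}.
\]
By linearity and (iii),
\begin{equation}\label{eq:incl}
E_{l+1}\subset\{S_n\one_{E_l}\ge\tfrac12-a_n\}.
\end{equation}
We claim that for large $n$
\begin{equation}\label{eq:avoid}
d_M(E_l,A_{lh})\ge r_l:=ce^{-\Lambda lh}-2\omega lh\qquad\text{whenever }lh\le T.
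\end{equation}
Note that $r_l\ge r_*$. For $l=0$ the claim holds because $E_0\subset\Omega^c$.

Assume \eqref{eq:avoid} for $l$, and let $(l+1)h\le T$. Put $\delta:=\omega h$, which is at most $r_*/2$ for large $n$, and $f:=(1-d_M(\cdot,E_l)/\delta)_+$. Suppose that $x\in E_{l+1}$ and $y\in A_{(l+1)h}$ satisfy $d_M(x,y)<r_{l+1}$. Then $e^{\Lambda h}d_M(x,y)\le r_l-2\delta$. We use \eqref{eq:incl}, (i), (ii), and then Proposition~\ref{prop:step} for the subsolution $u(lh+\cdot,\cdot)-c$:
\begin{align*}
\frac12-a_n\le S_n\one_{E_l}(x)&\le e^{-h\Delta_\xi}f(x)+3a_n+\frac{2b_n}{\omega h}\\
&\le\Phi\Big(-\frac{\omega h}{\sigma_h}\Big)+\Phi\Big(-\frac{r_*}{2\sigma_h}\Big)+3a_n+\frac{2b_n}{\omega h}.
\end{align*}
Since $\sigma_h=\sqrt{2h}\,(1+O(h))$, this implies
\[
\frac{\omega}{2\sqrt\pi}\le\frac{2B}\omega+o(1),
\]
where $o(1)$ does not depend on $l$. As $\omega^2>9B\ge4\sqrt\pi B$, this is false for large $n$. Hence \eqref{eq:avoid} holds for $l+1$, and the claim follows.

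Now let $t_n\to t_0$, $V_n\ni y_n\to x_0$ and $l=\lfloor t_n/h\rfloor$. By continuity of $u$, we have $y_n\in A_{lh}$ for large $n$, so $y_n\notin E_l$. Thus $u_*(t_0,x_0)=1$.

For the assertion on $u^*$, repeat the argument with $-u$ and $E_l:=\{\chi_n^l=1\}$. These sets satisfy \eqref{eq:incl} and $E_0\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $M=\R^k/\mathbf Z^k$, embedded isometrically in $\R^{2k}$, and let $\Omega=\{0<x^1<\frac12\}$. A continuous function of $x^1$ alone is a stationary viscosity solution (take $\nu=\pm e_1$). So $u(t,\cdot)=u(0,\cdot)$.

Let $(x_i)$ be dense, let $\pi_n:M\to V_n$ be a Borel nearest point map, and define $h=h_n$ by $h^2=\sup_xd_M(x,\pi_nx)$. Let $Z$ be a centred Gaussian vector with covariance $2hI$, and put
\[
Y:=Z-2h\,\one_{\{|Z^1|\le2h\}}e_1,\qquad S_nv(x):=\mathbb E\,v(\pi_n(x+Y)).
\]
Then (i) and (iii) hold with $a_n=0$. The heat semigroup is $f\mapsto\mathbb Ef(\cdot+Z)$, so (ii) holds with $b_n=h^2+2h\,\mathbb P(|Z^1|\le2h)=O(h^{3/2})$.

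For small $h$, each of the events $\{-\frac1{10}\le Z^1\le h\}$ and $\{-h\le Z^1\le\frac1{10}\}$ has probability greater than $\frac12$. On the first, $Y^1\in[-\frac1{10},-h]$. On the second, $Y^1\in[-3h,\frac1{10}]$.

Suppose $\chi_n^l=1$ at all vertices of a slab $\{a\le x^1\le b\}$ with $b-a\ge\frac14$. If $\frac{a+b}2\le x^1\le b+\frac h2$, then $\pi_n(x+Y)$ lies in this slab on the first event. If $a+4h\le x^1\le\frac{a+b}2$, it does so on the second. Hence $\chi_n^{l+1}=1$ on $\{a+4h\le x^1\le b+\frac h2\}$. Starting from $[a,b]=[h,\frac12-h]$, we can iterate as long as $lh\le\frac1{20}$. Therefore $u^*(t,x)=1$ for $0<t<\frac1{20}$ and $\frac12<x^1<\frac12+\frac t2$, although $u(t,x)<0$ there.
\end{proof}

\subsection{Random geometric graphs: Theorem~\ref{thm:graphs} and Corollary~\ref{cor:as}}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Write $h=h_n\le1$ and $\eps=\eps_n$. We work on the event where Lemmas~\ref{lem:consistency} and~\ref{lem:eigen} both hold. Its probability is at least \eqref{eq:prob}.

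\emph{Step 1: the heat operator.} Since $e^{-t\Delta_n}$ is stochastic, (i) and (iii) hold with no error. Let $f\in C^\infty(M)$ and $f_s:=e^{-\kappa s\Delta_\xi}f$. On $V_n$, Duhamel's formula reads
\[
f_h-e^{-h\Delta_n}f=\int_0^he^{-(h-s)\Delta_n}(\Delta_n-\kappa\Delta_\xi)f_s\,ds .
\]
For $\eps^2\le s\le1$, Lemmas~\ref{lem:smoothing} and~\ref{lem:consistency} bound the integrand by $C\eps s^{-1}\Lip(f)$. For $s\le\eps^2$ we estimate the two Laplacians separately. Neighbours are at distance at most $2\eps$, so Lemma~\ref{lem:smoothing} gives $|\Delta_nf_s|\le C\eps^{-1}\Lip(f)$ and $|\Delta_\xi f_s|\le Cs^{-1/2}\Lip(f)$. Integrating,
\[
\max_{V_n}\big|e^{-h\Delta_n}f-e^{-\kappa h\Delta_\xi}f\big|\le C\eps|\log\eps|\Lip(f).
\]
This is (ii) with $b_n:=C\eps|\log\eps|$, and $b_n=o(h^{3/2})$ by (a).

\emph{Step 2: the truncation.} If $K_n=n$ there is nothing to prove. Otherwise we use $C^{-1}\le d_n\le C$, which gives $C^{-1}\|v\|_n\le\max|v|\le C\sqrt n\,\|v\|_n$ for the norm of $\langle\cdot,\cdot\rangle_n$. By Lemma~\ref{lem:eigen},
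\[
\max_{V_n}\big|e^{-h\Delta_n}v-P_nv\big|\le C\sqrt n\,e^{-h\lambda_n^{K_n+1}}\max|v|\le a_n\max|v|,
\]
where $a_n:=C\sqrt n\exp(-h\min\{K_n^{2/k},\eps^{-2}\}/C)$. So (i)--(iii) pass from $e^{-h\Delta_n}$ to $P_n$. By (b), for large $n$ we have $a_n\le n^{-4}$ and $h\ge K_n^{-2/k}\ge n^{-2}$. Hence $a_n=o(h^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
Since $n\eps_n^{k+4}\gg\log n$, the failure probability in \eqref{eq:prob} is $O(n^{-2})$. By the Borel--Cantelli lemma, almost surely (i)--(iii) hold for all large $n$. Theorem~\ref{thm:abstract} applies with $B=0$.
\end{proof}

\subsection{The diffusion step: Lemma~\ref{lem:twopoint} and Proposition~\ref{prop:step}}

\begin{proof}[Proof of Lemma~\ref{lem:twopoint}]
If the conclusion fails, then for some $T,\theta>0$ the function
\[
v(s,x)+U(s,y)-W(s,d_M(x,y))-\frac\theta{T-s}
\]
has a positive maximum on $[0,T)\times M\times M$. It is attained at a point $(s_0,x_0,y_0)$ with $s_0>0$. Put $p:=d_M(x_0,y_0)$. Below, derivatives of $v$ are evaluated at $(s_0,x_0)$ and derivatives of $W$ at $(s_0,p)$. Fix a unit speed minimizing geodesic from $y_0$ to $x_0$ and let $e$ be its final velocity. If $p=0$, let $e$ be any unit vector.

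\emph{Step 1: moving $x$.} We have $d_M(\exp_{x_0}(\tau e),y_0)\le|p+\tau|$ for all $\tau\in\R$. As $W$ is even and increasing in $|p|$, maximality gives
\[
v(s_0,\exp_{x_0}(\tau e))-v(s_0,x_0)\le W(s_0,p+\tau)-W(s_0,p).
\]
Hence $\nabla v\cdot e=W_p$ and $\nabla^2v(e,e)\le W_{pp}$. By the triangle inequality, the displayed bound also holds for $\tau\ge0$ with any unit vector in place of $e$. So $|\nabla v|\le W_p$, and therefore $\nabla v=W_pe$. It follows that
\begin{equation}\label{eq:normal}
\nabla^2v(\nu,\nu)\le W_{pp}\qquad\text{whenever }|\nu|\le1\text{ and }|\nabla v|\,\nu=-\nabla v .
\end{equation}
Indeed, if $p>0$, then $W_p>0$ forces $\nu=-e$. If $p=0$, then $e$ was arbitrary and $W_{pp}\ge0$.

\emph{Step 2: moving $x$ and $y$ together.} Identify $T_{y_0}M$ with $T_{x_0}M$ by parallel transport along the geodesic. For small $\zeta$ define
\[
\varphi(s,\exp_{y_0}\zeta):=W\big(s,(1+C_M|\zeta|^2)p\big)-v(s,\exp_{x_0}\zeta)+\frac\theta{T-s}.
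\]
By Lemma~\ref{lem:parallel} and the monotonicity of $W$, the function $U-\varphi$ has a local maximum at $(s_0,y_0)$. At this point
\[
\partial_s\varphi=W_s+\Delta_\xi v+\frac{\theta}{(T-s_0)^2},\qquad\nabla\varphi=-\nabla v,\qquad\nabla^2\varphi=2C_MpW_p\,I-\nabla^2v .
\]
Insert these into \eqref{eq:visc}. The terms $\tr\nabla^2v$ cancel, leaving
\begin{align*}
W_s+\frac\theta{(T-s_0)^2}\le{}&\nabla^2v(\nu,\nu)+2C_M(k-|\nu|^2)pW_p\\
&+\big(\nabla\log\xi(x_0)-\nabla\log\xi(y_0)\big)\cdot\nabla v .
\end{align*}
By \eqref{eq:normal} and $|\nabla v|=W_p$, the right-hand side is at most $W_{pp}+\Lambda pW_p=W_s$. This contradicts $\theta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $G_\tau$ be the heat kernel on $\R$, and set
\[
g(p):=\min\{1,(|p|-r+\delta)_+/\delta\},\qquad W(s,p):=(G_{\sigma_s^2/2}*g)(e^{\Lambda s}p).
\]
Then $W(0,\cdot)=g$, and $W$ is a profile. The equation in \eqref{eq:profile} follows from the chain rule, and for $q>0$
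\[
(G_\tau*g)'(q)=\int_0^\infty g'(z)\big(G_\tau(q-z)-G_\tau(q+z)\big)\,dz>0 .
\]
For $m>0$, the function $U:=-e^{-mu}$ is a negative subsolution by Section~\ref{sec:levelset}. For all $x',y'\in M$ we have
\[
f(x')+U(0,y')\le g(d_M(x',y')).
\]
Indeed, if $y'\in A_0$, then $d_M(x',E)\ge r-d_M(x',y')$, so $f(x')\le g(d_M(x',y'))$. If $y'\notin A_0$, then $U(0,y')\le-1$.

Apply Lemma~\ref{lem:twopoint} and let $m\to\infty$. Since $u(h,y)>0$, we obtain
\[
e^{-h\Delta_\xi}f(x)\le W(h,d_M(x,y)).
\]
As $g\le\one_{\{|p|\ge r-\delta\}}$, the right-hand side is at most the probability that a normal variable with mean $e^{\Lambda h}d_M(x,y)\in[0,r-2\delta]$ and variance $\sigma_h^2$ has modulus at least $r-\delta$. This gives the stated bound.
\end{proof}

\section{Appendix}

\subsection{Estimates on weighted manifolds}

\begin{lemma}\label{lem:parallel}
There is $C_M>0$ with the following property. If $T_xM$ and $T_yM$ are identified by parallel transport along a minimizing geodesic, then
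\[
d_M(\exp_x\zeta,\exp_y\zeta)\le(1+C_M|\zeta|^2)\,d_M(x,y)\qquad\text{for }|\zeta|\le1 .
\]
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to M$ be the geodesic, and extend $\zeta$ as a parallel field along it. For fixed $\lambda$, the field $J(\tau):=\partial_\lambda\exp_{\gamma(\lambda)}(\tau\zeta)$ is a Jacobi field with $J(0)=\gamma'(\lambda)$ and $J'(0)=0$. Since $|J''|\le C|\zeta|^2|J|$, Gronwall's inequality gives $|J(1)|\le e^{C|\zeta|^2}|\gamma'(\lambda)|$. Integrating in $\lambda$ bounds the length of the curve $\lambda\mapsto\exp_{\gamma(\lambda)}\zeta$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
For $f\in C^\infty(M)$, $0<s\le1$ and $j=1,2,3$,
\[
\|\nabla^je^{-s\Delta_\xi}f\|_\infty\le Cs^{-(j-1)/2}\Lip(f).
\]
\end{lemma}

\begin{proof}
We use Bernstein's method. For $v=e^{-s\Delta_\xi}f$, commuting derivatives gives
\[
(\partial_s+\Delta_\xi)|\nabla^jv|^2\le-2|\nabla^{j+1}v|^2+C|\nabla^jv|\sum_{i=1}^j|\nabla^iv| .
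\]
Let $Q:=|\nabla v|^2+s|\nabla^2v|^2+s^2|\nabla^3v|^2$. The negative terms absorb the derivatives of the factors $s$ and $s^2$, so $(\partial_s+\Delta_\xi)Q\le CQ$ for $s\le1$. By the maximum principle, $Q\le e^C\Lip(f)^2$.
\end{proof}

\subsection{Estimates on random geometric graphs}

We keep the setting of Theorem~\ref{thm:graphs} and assume that $\eps=\eps_n$ is small. We may also assume $n\eps^{k+4}\ge1$, since otherwise \eqref{eq:prob} is negative for large $C$. We use two classical facts.
\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Chapter 2]{BLM}. If $Y_1,\dots,Y_N$ are i.i.d.\ with $|Y_1|\le R$ and $\mathbb EY_1^2\le\sigma^2$, then their average differs from $\mathbb EY_1$ by more than $t$ with probability at most $2\exp(-Nt^2/(2\sigma^2+2Rt))$.
\item \emph{Weyl's law} \cite[Chapter I]{Chavel}, in the following weak form. The eigenvalues $0=\mu_1<\mu_2\le\cdots$ of the Laplace--Beltrami operator of $M$ satisfy $\mu_{K+1}\ge K^{2/k}/C$ for all $K\ge1$.
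\end{itemize}

\begin{lemma}\label{lem:consistency}
With probability at least \eqref{eq:prob}, we have $C^{-1}\le d_n\le C$ on $V_n$ and, for all $f\in C^3(M)$,
\[
\max_{V_n}|\Delta_nf-\kappa\Delta_\xi f|\le C\eps\sum_{j=1}^3\|\nabla^jf\|_\infty .
\]
\end{lemma}

\begin{proof}
Condition on $x=x_i$. A point $y\in M$ with $|x-y|\le\eps$ can be written as $y=\exp_x(\eps\zeta)$ with $|\zeta|\le2$. In these coordinates the volume element is $\eps^k(1+O(\eps^2))\,d\zeta$, and $(1-C\eps^2)|\zeta|\le|x-y|/\eps\le|\zeta|$. Since $\eta$ is monotone, replacing $\eta(|x-y|/\eps)$ by $\eta(|\zeta|)$ causes an error in $L^1(d\zeta)$ of at most
\[
\int\big(\eta((1-C\eps^2)|\zeta|)-\eta(|\zeta|)\big)\,d\zeta=O(\eps^2).
\]
Write $x_j=\exp_x(\eps\zeta_j)$ for the neighbours of $x$. For $m=0,1,2$ and $j\ne i$ we obtain
\[
\mathbb E\big[w_{ij}\zeta_j^{\otimes m}\big]=\int\eta(|\zeta|)\,\zeta^{\otimes m}\big(\rho(x)+\eps\nabla\rho(x)\cdot\zeta\big)\,d\zeta+O(\eps^2).
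\]
Apply Bernstein's inequality to each component, with $R,\sigma^2\le C\eps^{-k}$ and $t=\eps^2$. Since $1/n\le\eps^2$, the following identities hold at all vertices up to errors $O(\eps^2)$:
\[
d_n=C_1\rho,\qquad\frac1n\sum_jw_{ij}\zeta_j=\eps C_2\nabla\rho,\qquad\frac1n\sum_jw_{ij}\,\zeta_j\otimes\zeta_j=C_2\rho I .
\]
The exceptional probability is at most $Cn\exp(-n\eps^{k+4}/C)$. Writing $n=\eps^{-k-4}\cdot n\eps^{k+4}$ and enlarging $C$ gives \eqref{eq:prob}.

Now insert the Taylor expansion
\[
f(x_j)-f(x)=\eps\nabla f\cdot\zeta_j+\tfrac{\eps^2}2\nabla^2f(\zeta_j,\zeta_j)+O(\eps^3\|\nabla^3f\|_\infty)
\]
into the definition of $\Delta_n$. Up to the stated error, $-\Delta_nf$ equals
\[
\frac{C_2}{2C_1}\Big(\tr\nabla^2f+2\frac{\nabla\rho}\rho\cdot\nabla f\Big)=-\kappa\Delta_\xi f.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:eigen}
With probability at least \eqref{eq:prob}, we have $\lambda_n^{K+1}\ge\min\{K^{2/k},\eps^{-2}\}/C$ for all $1\le K<n$.
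\end{lemma}

\begin{proof}
Fix $a>0$ with $\eta(a)>0$, and put $r:=a\eps/2$ and $N:=n\eps^k$. Cover $M$ by $C\eps^{-k}$ geodesic balls of radius $r/4$. Apply Bernstein's inequality to the number of samples in these balls and in the concentric balls of radius $2r$. Except with probability $C\eps^{-k}e^{-N/C}$, every ball of radius $r/2$ then contains at least $N/C$ samples, and every ball of radius $r$ contains at most $CN$. We assume this, together with the bound $d_n\le C$ and the positivity of $d_n$ from Lemma~\ref{lem:consistency}.

Let $B_i:=B_r(x_i)$, $\psi_i:=(1-d_M(\cdot,x_i)/r)_+$ and $\phi_i:=\psi_i/\sum_j\psi_j$. The $\phi_i$ form a Lipschitz partition of unity, with $\phi_i+\eps|\nabla\phi_i|\le(C/N)\one_{B_i}$ almost everywhere. For $v\in\mathcal V_n$ put $v_i:=v(x_i)$ and $\tilde v:=\sum_iv_i\phi_i$. For every $j$,
\[
\tilde v-v_j=\sum_i(v_i-v_j)\phi_i,\qquad\nabla\tilde v=\sum_i(v_i-v_j)\nabla\phi_i .
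\]
At almost every point of $B_j$, at most $CN$ indices $i$ contribute, and each satisfies $w_{ij}\ge\eta(a)\eps^{-k}$. By the Cauchy--Schwarz inequality,
\[
|\tilde v-v_j|^2+\eps^2|\nabla\tilde v|^2\le\frac Cn\sum_iw_{ij}(v_i-v_j)^2\qquad\text{a.e.\ in }B_j .
\]
Integrate over $B_j$, sum over $j$ and divide by $N$. We use that $\volm(B_j)$ is comparable to $\eps^k$, that $\sum_j\one_{B_j}$ is comparable to $N$, and that $\sum_{i,j}w_{ij}(v_i-v_j)^2=2n^2\eps^2\langle v,\Delta_nv\rangle_n$. This gives
\[
\int_M|\nabla\tilde v|^2\le C\langle v,\Delta_nv\rangle_n,\qquad\|v\|_n^2\le C\int_M\tilde v^2+C\eps^2\langle v,\Delta_nv\rangle_n .
\]
Let $\lambda:=\lambda_n^{K+1}$. If $C\eps^2\lambda>\frac12$ we are done. Otherwise $v\mapsto\tilde v$ is injective on the span of $v_n^1,\dots,v_n^{K+1}$, and $\int|\nabla\tilde v|^2\le2C^2\lambda\int\tilde v^2$ there. The min-max principle gives $\mu_{K+1}\le2C^2\lambda$, and Weyl's law finishes the proof.
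\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

\bibitem{BG} G.~Barles and C.~Georgelin, \emph{A simple proof of convergence for an approximation scheme for computing motions by mean curvature}, SIAM J. Numer. Anal. 32 (1995), 484--500.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014), 675--714.

\bibitem{Calder} J.~Calder, \emph{The game theoretic $p$-Laplacian and semi-supervised learning with few labels}, Nonlinearity 32 (2019), 301--330.

\bibitem{CDM} A.~Chambolle, D.~De Gennaro and M.~Morini, \emph{Elementary discrete diffusion/redistancing schemes for the mean curvature flow}, arXiv:2506.05946.

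\bibitem{CN} A.~Chambolle and M.~Novaga, \emph{Convergence of an algorithm for the anisotropic and crystalline mean curvature flow}, SIAM J. Math. Anal. 37 (2006), 1978--1987.

\bibitem{Chavel} I.~Chavel, \emph{Eigenvalues in Riemannian Geometry}, Academic Press, 1984.

\bibitem{CW} X.~Cheng and N.~Wu, \emph{Learning manifold diffusion semigroups from graph transition matrices}, arXiv:2605.25383.

\bibitem{Evans} L.~C.~Evans, \emph{Convergence of an algorithm for mean curvature motion}, Indiana Univ. Math. J. 42 (1993), 533--557.

\bibitem{ESS} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis, \emph{Phase transitions and generalized motion by mean curvature}, Comm. Pure Appl. Math. 45 (1992), 1097--1123.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein and D.~Slep\v{c}ev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. 20 (2020), 827--887.

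\bibitem{GTM} N.~Garc\'ia Trillos and R.~Murray, \emph{A maximum principle argument for the uniform convergence of graph Laplacian regressors}, SIAM J. Math. Data Sci. 2 (2020), 705--739.

\bibitem{vG} Y.~van Gennip, N.~Guillen, B.~Osting and A.~L.~Bertozzi, \emph{Mean curvature, threshold dynamics, and phase field theory on finite graphs}, Milan J. Math. 82 (2014), 3--65.

\bibitem{GIO} Y.~Goto, K.~Ishii and T.~Ogawa, \emph{Method of the distance function to the Bence--Merriman--Osher algorithm for motion by mean curvature}, Commun. Pure Appl. Anal. 4 (2005), 311--339.

\bibitem{HAL} M.~Hein, J.-Y.~Audibert and U.~von Luxburg, \emph{Graph Laplacians and their convergence on random neighborhood graphs}, J. Mach. Learn. Res. 8 (2007), 1325--1368.

\bibitem{Ilmanen} T.~Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. 41 (1992), 671--705.

\bibitem{LL} T.~Laux and J.~Lelmi, \emph{Large data limit of the MBO scheme for data clustering: convergence of the dynamics}, arXiv:2209.05837; J. Mach. Learn. Res. 24 (2023), no.~344, 1--49.

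\bibitem{MKB} E.~Merkurjev, T.~Kosti\'c and A.~L.~Bertozzi, \emph{An MBO scheme on graphs for classification and image processing}, SIAM J. Imaging Sci. 6 (2013), 1903--1930.

\bibitem{MBO} B.~Merriman, J.~K.~Bence and S.~Osher, \emph{Diffusion generated motion by mean curvature}, CAM Report 92-18, UCLA, 1992.

\bibitem{MY} O.~Misiats and N.~K.~Yip, \emph{Convergence of space-time discrete threshold dynamics to anisotropic motion by mean curvature}, Discrete Contin. Dyn. Syst. 36 (2016), 6379--6411.

\bibitem{Soner} H.~M.~Soner, \emph{Motion of a set by the curvature of its boundary}, J. Differential Equations 101 (1993), 313--372.

\end{thebibliography}

\end{document}
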